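# Overlap equivalence and the space-filling excitations of the three-dimensional spin glass

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the zero-overlap excitations of the Gaussian Edwards-Anderson model. Simulations have so far bounded the fractal dimension of their interfaces by $D-d_{\rm f}\le 0.32$. We prove that the equality $d_{\rm f}=D$, in the box-counting sense, follows from two properties that simulations support. The first is $P(q=0)>0$. The second is that the fluctuations of the link overlap at fixed $q^2$ are small compared with the slope of its conditional expectation. This slope may vanish with the system size, as the TNT picture demands. The theorem holds at every positive temperature and needs no perturbation of the Hamiltonian. Given the reported decay of the conditional variance, it excludes fractal interfaces with $9/4<d_{\rm f}<3$ in three dimensions. The two input properties are not proved here.

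## 1 Introduction

The low-temperature phase of mean-field spin glasses is described by Replica-Symmetry Breaking (RSB) [1]. Whether this description survives in three dimensions depends on two questions. Do two replicas have overlap $q\approx0$ with a probability that stays positive as the size $L$ grows? And does the interface between them fill space, so that its fractal dimension $d_{\rm f}$ equals the space dimension $D$?

RSB answers yes to both. The droplet picture [2] answers no to both, and chaotic pairs [3] retains only the second property. The trivial-non-trivial (TNT) picture [4,5] retains only the first. Since simulations consistently find $P(q=0)>0$, much of the debate concerns RSB against TNT.

Ground-state studies gave $D-d_{\rm f}=0.42(2)$ [5], while larger lattices were found compatible with $d_{\rm f}=D$ [6]. Chilin *et al.* [7] have recently reached $L=18$ at $T=0.2$. Their best fit has $d_{\rm f}=D$, but an extrapolation cannot establish an equality, and the bound they quote is $D-d_{\rm f}\le0.32$. They also point out that the link overlap $q_{\rm l}$ is nearly a deterministic function of $q^2$. The scatter around this function decays as $L^{-D/4}$ [8,9], much faster than its slope. This observation has been regarded as compatible with TNT, which only asks that the slope tend to zero.

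Here we show that the observation is incompatible with a fractal interface of dimension below $D$. If the scatter is negligible compared with the slope, and $P(q=0)>0$, then an excitation with $q\approx0$ reverses half of the spins of every macroscopic box. The hypotheses are numerical findings, so the result is conditional. It concerns box counting, and does not give the limiting density of interface links.

Sec. 2 defines the observables and the hypotheses. Sec. 3 states and proves the results, with one lemma deferred to Appendix A. Sec. 4 discusses the numerical evidence and previous work.

## 2 Model and observables

We consider $V=L^D$ Ising spins on a periodic cubic lattice with $N=DV$ links. The couplings $J_e$ are independent standard Gaussian variables. For a link $e=\langle i,j\rangle$ put $\omega_e(\sigma)=\sigma_i\sigma_j$, so that

$$
\mathcal H=-J\cdot\omega(\sigma),\qquad \Gamma_J(\sigma)=\frac{e^{\beta J\cdot\omega(\sigma)}}{Z(J)},\qquad \beta=1/T .
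$$

Brackets denote thermal averages and an overline the disorder average. We write $\mu(J)=\langle\omega\rangle$, and $\chi(J)$ for the thermal covariance matrix of $\omega$. Thus $\nabla\log Z=\beta\mu$ and $\nabla\mu=\beta\chi$. Matrix norms are Hilbert-Schmidt norms, and $x_\pm=\max(\pm x,0)$.

For any two configurations, the spin and link overlaps are

$$
q_i=\sigma^1_i\sigma^2_i,\qquad q=\frac1V\sum_i q_i,\qquad q_{\rm l}=\frac{\omega^1\cdot\omega^2}{N},
$$

where $\omega^a=\omega(\sigma^a)$. Conditional expectations $\mathrm E(\cdot|\cdot)$ refer to the joint law of the disorder and the replicas.

We describe the geometry of the excitations through the correlation function

$$
C_4(r|\delta)=\mathrm E\big(q_iq_{i+r}\,\big|\,|q|\le\delta\big)
$$

and through box counting. Divide the lattice into $k^D$ boxes of side $L/k$, rounded to integers, and let $q_\Lambda$ be the average of $q_i$ over a box $\Lambda$. Fix $\theta\in(0,1)$ and call $\Lambda$ *crossed* if $|q_\Lambda|\le\theta$. Define

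$$
n_k=\liminf_{\delta\to0}\ \liminf_{L\to\infty}\ \mathrm E\big(\text{number of crossed boxes}\,\big|\,|q|\le\delta\big).
$$

In the TNT picture, a box that the interface misses has $|q_\Lambda|\approx q_{\rm EA}$, the Edwards-Anderson parameter. For $\theta<q_{\rm EA}$, a fractal interface of dimension $d_{\rm f}$ therefore gives

$$
n_k=\mathcal O(k^{d_{\rm f}}). \tag{1}
$$

Our two hypotheses refer to a fixed temperature $T>0$.

**(P) Zero overlap is not too rare.** The function $p(\delta)=\liminf_L\mathrm{Prob}[|q|\le\delta]$ satisfies $p(\delta)/\delta^2\to\infty$ as $\delta\to0$.

A positive density at $q=0$ gives $p(\delta)\approx2P(0)\delta$, which is enough.

**(OE) Overlap equivalence on the scale of the slope.** There are numbers $c=c_L$ and $s=s_L\in(0,1]$, with $s\sqrt V\to\infty$, and a constant $A\ge1$, such that

$$
X=\frac{q_{\rm l}-c}{s},\qquad R=\mathrm{dist}\big(X,\,[q^2,Aq^2]\big)
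$$

satisfy $\overline{\langle R^2\rangle}\to0$ as $L\to\infty$.

One should think of $c$ as $\mathrm E(q_{\rm l}|q^2=0)$ and of $s$ as the slope. In particular, (OE) holds if $s\sqrt V\to\infty$ and

$$
s\,q^2\le \mathrm E(q_{\rm l}|q^2)-c\le A\,s\,q^2,\qquad \overline{\langle \mathrm{Var}(q_{\rm l}|q^2)\rangle}=o(s^2). \tag{2}
$$

The slope is free to vanish as $L\to\infty$.

The quantities $X$ and $R$ are defined for any two configurations, and always

$$
q^2-R\le X\le Aq^2+R. \tag{3}
$$

Subscripts, as in $X_{23}$ or $q_{23}$, indicate the pair of replicas.

## 3 Analytical results

We state the main result first.

**Theorem.** *Assume (OE). For any functions $f=f_L(\sigma^1,\sigma^2)$ with values in $[0,1]$,*

$$
\frac1{V^2}\sum_{i,j}\Big(\overline{\langle f\,q_iq_j\rangle}\Big)^2\ \le\ A\,\overline{\langle f\,q^2\rangle}+o(1)\qquad(L\to\infty). \tag{4}
$$

**Corollary.** *Assume (OE) and (P). Then*

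$$
\limsup_{L\to\infty}\frac1V\sum_r C_4(r|\delta)^2\le\frac{A\delta^2}{p(\delta)}\ \xrightarrow[\delta\to0]{}\ 0, \tag{5}
$$

*and $n_k=k^D$ for every $k$ and every $\theta\in(0,1)$. Hence Eq. (1) is impossible with $d_{\rm f}<D$.*

The argument runs as follows. By (OE), a pair with $q_{12}\approx0$ has nearly the smallest possible link overlap. We construct a second excitation $\sigma^3$ of $\sigma^1$, conditionally independent of $\sigma^2$. We then show that, on average, $\sigma^2$ is no closer in link overlap to $\sigma^3$ than to $\sigma^1$. This forces $q_{23}\approx0$. But two independent excitations made of macroscopic domains would typically have a non-zero mutual overlap.

### 3.1 A third replica

Fix $t\ge1$, which will be sent to infinity after $L$, and put

$$
\tau=\frac{t}{\beta^2sN}.
$$

By (OE), $\tau\sqrt N\to0$, so we may assume $\tau\le1/2$. As in stochastic-stability arguments [10], we split the couplings:

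$$
J=K+\sqrt\tau\,g .
$$

Here $K$ and $g$ are independent centred Gaussian vectors, with independent entries of variance $1-\tau$ and $1$ respectively. The law of $J$ is unchanged. Let $\sigma^1,\sigma^2$ be replicas with couplings $J$. We add two configurations.

- Given $(K,\sigma^1)$, draw $J'$ from the conditional law of $J$, independently of $(J,\sigma^2)$. Draw $\sigma^3$ from $\Gamma_{J'}$. Then $\sigma^2$ and $\sigma^3$ are independent and identically distributed given $(K,\sigma^1)$.
- Put $J''=K+\sqrt\tau g''$, with a fresh Gaussian vector $g''$, and draw $\sigma^4$ from $\Gamma_{J''}$. Then $\sigma^2$ and $\sigma^4$ are independent and identically distributed given $K$.

The symbol $\mathbb E$ averages over all these variables. With $\mu=\mu(J)$, define

$$
m=\mathbb E[\mu|K],\qquad b=\mathbb E[\mu|K,\sigma^1],\qquad v=\frac{\mathbb E|\mu-m|^2}{sN}.
$$

Since $\mathbb E[\omega^3|K,J,\sigma^1,\sigma^2]=b$, we have

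$$
X_{12}-\mathbb E[X_{23}|K,J,\sigma^1,\sigma^2]=Y+U, \tag{6}
$$

where

$$
Y=\frac{(\omega^1-b)\cdot(\omega^2-m)}{sN},\qquad U=\frac{(\omega^1-b)\cdot m}{sN}.
$$

Hypothesis (OE) concerns replicas with equal couplings. Appendix A shows that it extends to the new pairs.

**Lemma 1.** *Under (OE), for fixed $t$, $\mathbb ER_{24}\to0$ and $\mathbb ER_{23}\to0$ as $L\to\infty$.*

Together with Eq. (3), this has two consequences. First,

$$
v=\mathbb EX_{12}-\mathbb EX_{24}\le A+o(1). \tag{7}
$$

Second, put $z=(|m|^2/N-c)/s=\mathbb E[X_{24}|K]$. The event $\mathcal G=\{-1<z<A+1\}$ depends only on $K$, and its probability tends to one.

### 3.2 A positivity inequality

The next bound holds for every $L$ and $T$, and does not use the smallness of $R$.

**Lemma 2.** $\ \mathbb EY_-\le(\log2)/t+\sqrt{v/t}$.

We use Hargé's inequality [11]: if a random vector $\xi$ has a log-concave density with respect to the standard Gaussian measure $\gamma$, and $F$ is convex, then $\mathbb EF(\xi-\mathbb E\xi)\le\int F\,d\gamma$.

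*Proof.* For fixed $K$, let

$$
\Phi(g)=\log Z(K+\sqrt\tau g)-\beta\sqrt\tau\,g\cdot m-\kappa(K),
$$

with $\kappa(K)$ chosen so that $\int\Phi\,d\gamma=0$. This function is convex, with gradient $\beta\sqrt\tau(\mu-m)$. The Gaussian Poincaré inequality gives

$$
\mathbb E\Phi(g)^2\le\beta^2\tau\,\mathbb E|\mu-m|^2=tv .
$$

Given $(K,\sigma^1)$, the density of $g$ with respect to $\gamma$ is proportional to $\Gamma_{K+\sqrt\tau g}(\sigma^1)$. It is log-concave because $\log Z$ is convex. Integration by parts shows that the conditional mean of $g$ is $\bar g=\beta\sqrt\tau(\omega^1-b)$.

Apply Hargé's inequality to the convex function $\Phi_+$ and average over $(K,\sigma^1)$. This gives $\mathbb E\Phi(g-\bar g)_+\le\mathbb E\Phi(g)_+$, so

$$
\mathbb E\big[\Phi(g-\bar g)-\Phi(g)\big]_+\le\mathbb E\Phi(g)_++\mathbb E\Phi(g)_-\le\sqrt{tv}. \tag{8}
$$

By the definition of $\Phi$,

$$
\Phi(g-\bar g)-\Phi(g)=\log\langle e^{-tY}\rangle,
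$$

where the bracket averages over $\sigma^2$ only. Jensen's inequality yields

$$
t\langle Y_-\rangle\le\log\big(1+\langle e^{-tY}\rangle\big)\le\log2+\big[\log\langle e^{-tY}\rangle\big]_+ .
$$

Take expectations and use Eq. (8). ∎

### 3.3 The component along the mean

The vector $m$ has squared length of order $N$, which is much larger than $sN$ when the slope vanishes. The term $U$ therefore needs its own estimate.

**Lemma 3.**

$$
\mathbb E[1_{\mathcal G}U^2]\le\frac{A+1}{2}\Big(\frac{2}{\beta^2s^2N}+\frac vt\Big)^{1/2}.
$$

*Proof.* Let $\bar\chi=\mathbb E[\chi(J)|K]$. Since $(\omega^1-b)\cdot m=\mathbb E[(\omega^1-\mu)\cdot m\,|\,K,\sigma^1]$, Jensen's inequality gives

$$
\mathbb E[U^2|K]\le\frac{m\cdot\bar\chi m}{(sN)^2}. \tag{9}
$$

Regard $m$ as a function of $K$, so that $\nabla m=\beta\bar\chi$. Let $\psi(K)$ be $z$ truncated to the interval $[-1,A+1]$. Almost everywhere,

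$$
m\cdot\nabla\psi=\frac{2\beta}{sN}\,1_{\mathcal G}\;m\cdot\bar\chi m. \tag{10}
$$

Gaussian integration by parts gives $\mathbb E[m\cdot\nabla\psi]=\mathbb E[\psi\,\mathcal D]$, with $\mathcal D=K\cdot m/(1-\tau)-\mathrm{div}\,m$. It also gives

$$
\mathbb E\mathcal D^2=\frac{\mathbb E|m|^2}{1-\tau}+\beta^2\,\mathbb E\|\bar\chi\|^2\le2N+\beta^2\,\mathbb E\|\bar\chi\|^2 .
$$

Next, $\mathbb E[g_e(\mu-m)_{e'}|K]=\beta\sqrt\tau\,\bar\chi_{ee'}$. The $g_e$ are orthonormal, so Bessel's inequality implies

$$
\mathbb E\|\bar\chi\|^2\le\frac{\mathbb E|\mu-m|^2}{\beta^2\tau}=\frac{v\,(sN)^2}{t}.
$$

Finally, Eqs. (9) and (10) and the bound $|\psi|\le A+1$ give

$$
\mathbb E[1_{\mathcal G}U^2]\le\frac{A+1}{2\beta sN}\,(\mathbb E\mathcal D^2)^{1/2},
$$

and the lemma follows. ∎

### 3.4 Large sizes and low temperatures

*Proof of the Theorem.* Multiply Eq. (6) by $f_{12}1_{\mathcal G}$ and average:

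$$
\mathbb E[f_{12}1_{\mathcal G}X_{23}]\le\mathbb E[f_{12}1_{\mathcal G}X_{12}]+\mathbb EY_-+\mathbb E[1_{\mathcal G}|U|].
$$

Use the lower bound in Eq. (3) on the left and the upper bound on the right. Lemmas 1–3, Eq. (7) and $\mathrm{Prob}[\mathcal G]\to1$ give

$$
\mathbb E[f_{12}\,q_{23}^2]\le A\,\overline{\langle fq^2\rangle}+\varepsilon(t)+o(1), \tag{11}
$$

where

$$
\varepsilon(t)=\frac{\log2}{t}+\Big(\frac At\Big)^{1/2}+\Big(\frac{A+1}2\Big)^{1/2}\Big(\frac At\Big)^{1/4}.
$$

Now $\sigma^2_i\sigma^3_i=(\sigma_i^1\sigma_i^2)(\sigma_i^1\sigma_i^3)$, and $\sigma^2,\sigma^3$ are independent copies given $(K,\sigma^1)$. Using $f_{13}\le1$ and then Jensen's inequality,

$$
\mathbb E[f_{12}q_{23}^2]\ \ge\ \mathbb E[f_{12}f_{13}q_{23}^2]
=\frac1{V^2}\sum_{i,j}\mathbb E\Big[\mathbb E\big[f_{12}\,q_iq_j\,\big|\,K,\sigma^1\big]^2\Big]
\ \ge\ \frac1{V^2}\sum_{i,j}\Big(\overline{\langle fq_iq_j\rangle}\Big)^2 .
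$$

The last expression does not depend on $t$. Insert it in Eq. (11), let $L\to\infty$, and then let $t\to\infty$. ∎

*Proof of the Corollary.* Let $f$ be the indicator of $|q|\le\delta$, and let $P_L$ be the probability of this event. By translation invariance, the left side of Eq. (4) equals $P_L^2V^{-1}\sum_rC_4(r|\delta)^2$. The right side is at most $A\delta^2P_L+o(1)$. This proves Eq. (5).

For a box $\Lambda$, the Cauchy-Schwarz inequality gives

$$
\mathrm E\big(q_\Lambda^2\,\big|\,|q|\le\delta\big)=\frac1{|\Lambda|^2}\sum_{i,j\in\Lambda}C_4(j-i|\delta)\le\Big(\frac1{|\Lambda|}\sum_rC_4(r|\delta)^2\Big)^{1/2}.
$$

Since $V/|\Lambda|\to k^D$, Markov's inequality yields

$$
\limsup_{L\to\infty}\mathrm{Prob}\big[\Lambda\text{ is not crossed}\,\big|\,|q|\le\delta\big]\le\frac{k^{D/2}}{\theta^2}\Big(\frac{A\delta^2}{p(\delta)}\Big)^{1/2}. \tag{12}
$$

By (P), the right side vanishes as $\delta\to0$. Hence $n_k=k^D$. ∎

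The parameters $A$, $c_L$ and $s_L$ may depend on $T$, but the conclusion $n_k=k^D$ does not. If the hypotheses hold at all low temperatures, the limit $T\to0$, taken after $L\to\infty$, requires no extrapolation.

### 3.5 Parisi-Toulouse scaling and individual samples

Ref. [7] finds that $\mathrm{Prob}[|q|\le\delta]$ is proportional to $T$. One might worry that the excitations just described occur only in exceptional samples. The following unconditional bound excludes this.

**Proposition.** *Let $\mathcal E$ be any set of overlap fields $(q_i)$, with probability $P_{\mathcal E}$. Given $(J,\sigma^1)$, let $W$ be the Gibbs weight of those $\sigma^2$ whose overlap field with $\sigma^1$ lies in $\mathcal E$. Then, for all $L$, $T$ and $x>0$,*

$$
\mathrm{Prob}[-T\log W\ge x]\le2\,e^{-xP_{\mathcal E}/T}.
$$

*Proof.* As in Ref. [12], use the gauge transformation that turns $\sigma^1$ into the all-plus configuration. Then

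$$
F(\lambda):=\mathbb E\,\frac1{1+(e^\lambda-1)W}=2^V\int\frac{e^{\beta\sum_eJ_e}}{\sum_\sigma e^{\beta J\cdot\omega(\sigma)+\lambda1_{\mathcal E}(\sigma)}}\,\gamma(dJ).
$$

The integrand, including the Gaussian density, is jointly log-concave in $(J,\lambda)$. Marginals of log-concave functions are log-concave [13], so $\log F$ is concave. Since $F(0)=1$ and $F'(0)=-P_{\mathcal E}$, we get $F(\lambda)\le e^{-\lambda P_{\mathcal E}}$. When $W\le e^{-\lambda}$, the denominator $1+(e^\lambda-1)W$ is at most 2. Take $\lambda=x/T$. ∎

Let $\mathcal E$ require that $|q|\le\delta$ and that all $k^D$ boxes be crossed. Under (OE) and (P), Eq. (12) gives $P_{\mathcal E}\ge p(\delta)/2$ for small $\delta$ and large $L$. The free-energy cost of these space-filling excitations therefore has an exponential tail, uniformly in $L$.

## 4 Discussion and conclusions

### 4.1 Evidence for the hypotheses

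Hypothesis (P) is common to RSB and TNT. At $T=0.2$, Ref. [7] finds no size dependence of $\mathrm{Prob}[q^2<0.01]$ up to $L=16$.

The curves $\mathrm E(q_{\rm l}|q^2)$ of Ref. [7] are increasing and close to linear, which supports the first condition in Eq. (2). In the TNT picture their slope scales as $s\sim L^{d_{\rm f}-D}$. Suppose that the mean conditional variance is $\mathcal O(L^{-\alpha})$ with $\alpha\le D$. The remaining requirements of (OE) then hold whenever $D-d_{\rm f}<\alpha/2$. The Corollary thus excludes fractal interfaces with

$$
D-\frac\alpha2<d_{\rm f}<D .
$$

For the reported value $\alpha=D/2$ [7–9] and $D=3$, this is the interval $9/4<d_{\rm f}<3$. It contains the estimate $2.58(2)$ of Ref. [5], and the whole range $2.68\le d_{\rm f}<3$ left open by Ref. [7].

Two limitations remain. First, the variance law is itself a finite-size fit, taken from simulations other than those of Ref. [7], in one case with binary couplings [9]. It would be useful to measure $\mathrm{Var}(q_{\rm l}|q^2)/s^2$ directly at $T=0.2$. If the curves keep their shape, a fractal TNT interface requires that this ratio stop decreasing towards zero.

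Second, we take $L\to\infty$ at fixed $k$. For a self-similar interface, the box-counting exponent also governs the number of interface links. We do not exclude an interface that fills space above a length $\ell(L)$, with $1\ll\ell(L)\ll L$, and is sparse below it. In particular, we do not prove that $1-\mathrm E(q_{\rm l}|q^2=0)$ stays positive when $L\to\infty$ and then $T\to0$.

### 4.2 Comparison with previous work

**Numerical and heuristic work.** Overlap equivalence was tested in Refs. [8,9], and has been put forward as evidence against TNT [14]. Parisi [15] relates the equivalence of *all* overlaps to the clustering of correlations at fixed $q$. Eq. (5) proves clustering at $q=0$ from a condition on the link overlap alone, even when its dependence on $q^2$ vanishes as $L\to\infty$.

**Rigorous work in fixed dimension.** Newman and Stein [16] showed that interfaces of vanishing density must leave every fixed window. That does not prevent them from being fractal on the scale $L$. Chatterjee [17] proved unconditional lower bounds on ground-state interfaces, consistent with $d_{\rm f}>D-1$. Contucci, Mingione and Starr [18] proved ultrametricity of the link overlap after perturbing the Hamiltonian, a statement that allows this overlap to be trivial.

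**Other geometries.** Aronow, Lopatto, Marinari and Parisi [12] identify local overlaps in the limit $D\to\infty$. Franz, Parisi and Ricci-Tersenghi [19] prove that window overlaps follow the global one in long-range models. Neither result covers the three-dimensional lattice.

**Methods.** The log-concavity of the couplings conditioned on a replica is used in Ref. [12] and in works cited there. Our Proposition is an exponential counterpart of a variance inequality in Ref. [19]. Duplicating a replica to constrain its geometry goes back to Panchenko [20]. To our knowledge, Lemma 2, its use on a vanishing scale $s$, and Eq. (4) are new.

### 4.3 Conclusions

We have proved that $P(q=0)>0$, together with overlap equivalence on the scale of the slope, forces zero-overlap excitations to cross every macroscopic box. The equality $d_{\rm f}=D$, in the box-counting sense, then no longer depends on extrapolating an exponent to zero. It follows from a strict inequality between two decay rates, which the available data satisfy with a wide margin.

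## A Technical details

We prove Lemma 1, with $t$ fixed throughout. The first two steps give convergence in probability, and the third gives convergence in mean.

The function $(\omega^1-\mu)\cdot(\omega^2-\mu)/(sN)$ is obtained from $X_{12}$ by centring in each replica, which is an orthogonal projection. Hence

$$
\frac{\|\chi\|^2}{(sN)^2}\le\langle X^2\rangle\le2A^2+2\langle R^2\rangle . \tag{A.1}
$$

The Poincaré inequality in $g$ gives $v\le t\,\mathbb E\|\chi\|^2/(sN)^2$. Thus $v$ is bounded in $L$, independently of Eq. (7).

### A.1 The pair $(\sigma^2,\sigma^4)$

For $0\le u\le\tau$, put $J_u=K+B_u$ and $J''_u=K+B''_u$. Here $B$ and $B''$ are independent Brownian motions, with $J_\tau=J$ and $J''_\tau=J''$.

The density of $J_u$ with respect to $\gamma$ has second moment $[1-(\tau-u)^2]^{-N/2}$. This tends to 1 uniformly in $u$, since $N\tau^2\to0$. By Cauchy-Schwarz and (OE),

$$
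\eta:=\sup_u\mathbb E\langle R\rangle_{J_u}\to0 .
$$

Let $h=\min(R,1)$ and

$$
y(u)=\mathbb E\sum_{\sigma,\sigma'}h(\sigma,\sigma')\,\Gamma_{J_u}(\sigma)\,\Gamma_{J''_u}(\sigma').
$$

The Laplacian of the Gibbs weight with respect to the couplings is

$$
\nabla^2\Gamma_J(\sigma)=2\beta^2\,\Gamma_J(\sigma)\big(|\mu|^2-\omega\cdot\mu\big)=\frac{2t}{\tau}\,\Gamma_J(\sigma)\big(\langle X\rangle-\langle X(\sigma,\cdot)\rangle\big).
$$

By Eq. (3), the last factor is at most $A+\langle R\rangle+\langle R(\sigma,\cdot)\rangle$. The heat equation and $0\le h\le1$ then give

$$
y'(u)\le\frac{2t}{\tau}\big(Ay(u)+2\eta\big),\qquad y(0)\le\eta .
$$

By Gronwall's lemma, $y(\tau)\le3\eta\,e^{2At}\to0$. Therefore $R_{24}\to0$ in probability.

### A.2 The pair $(\sigma^2,\sigma^3)$

We first bound the conditional mutual information $I(u)=I(\sigma^1;\sigma^2|J_u)$. Note that $I(\tau)=0$. Define

$$
\rho_u(x;\sigma)=\mathbb E[\Gamma_J(\sigma)|J_u=x],\qquad \rho_u(x;\sigma,\sigma')=\mathbb E[\Gamma_J(\sigma)\Gamma_J(\sigma')|J_u=x].
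$$

Let $w^a=\nabla\log\rho_u(J_u;\sigma^a)$ for $a=1,2$, and $w^{12}=\nabla\log\rho_u(J_u;\sigma^1,\sigma^2)$. Explicitly,

$$
w^a=\beta\big(\omega^a-\mathbb E[\mu|J_u,\sigma^a]\big).
$$

Each $\rho_u(J_u;\cdot)$ is a positive martingale. Itô's formula for $\rho\log\rho$ gives

$$
-I'(u)=\mathbb E|w^1|^2-\tfrac12\mathbb E|w^{12}|^2 .
$$

Summing the two-replica weight over one replica shows that $\mathbb E[w^{12}|J_u,\sigma^a]=w^a$. Expanding $\mathbb E|w^{12}-w^1-w^2|^2\ge0$ therefore yields

$$
-I'(u)\le\mathbb E[w^1\cdot w^2].
$$

On functions of $(J_u,J)$, define $\Pi F=\mathbb E\big[\mathbb E[F|J_u,\sigma^1]\,\big|\,J_u,J\big]$. This operator is self-adjoint, satisfies $0\le\Pi\le1$, and fixes functions of $J_u$. The two replicas are independent given $(J_u,J)$, so

$$
\mathbb E[w^1\cdot w^2]=\beta^2\,\mathbb E|\mu-\Pi\mu|^2\le\beta^2\,\mathbb E\big|\mu-\mathbb E[\mu|J_u]\big|^2\le\beta^2\,\mathbb E|\mu-m|^2 .
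$$

The last step uses $\mathbb E[\mu|J_u]=\mathbb E[\mu|J_u,K]$. Integrating over $u$ gives $I(\sigma^1;\sigma^2|K)\le tv$.

Given $K$, the variables $\sigma^2,\sigma^1,\sigma^3$ form a Markov chain. The data-processing inequality gives $I(\sigma^2;\sigma^3|K)\le tv$. This quantity is the relative entropy of the law of $(K,\sigma^2,\sigma^3)$ with respect to that of $(K,\sigma^2,\sigma^4)$. The entropy inequality then implies, for every $\epsilon>0$,

$$
\mathrm{Prob}[R_{23}>\epsilon]\le\frac{tv+\log2}{\log\big(1/\mathrm{Prob}[R_{24}>\epsilon]\big)}\to0 .
$$

### A.3 Uniform integrability

Since $R\le|X|+A$, it remains to show that $X_{23}$ and $X_{24}$ are uniformly integrable.

Let $(\tilde J,\tilde\sigma)$ be either $(J',\sigma^3)$ or $(J'',\sigma^4)$, and mark its observables with a tilde. In both cases $(K,\tilde J)$ has the law of $(K,J)$. Given $(K,J,\tilde J)$, the configurations $\sigma^2$ and $\tilde\sigma$ are independent Gibbs samples. Put $\xi=\omega^2-\mu$, $\tilde\xi=\tilde\omega-\tilde\mu$ and $\Delta=\tilde\mu-\mu$. Then

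$$
\omega^2\cdot\tilde\omega=\Big[\tfrac12\big(|\mu|^2+|\tilde\mu|^2\big)+\xi\cdot\mu+\tilde\xi\cdot\tilde\mu+\xi\cdot\tilde\xi\Big]+(\xi-\tilde\xi)\cdot\Delta-\tfrac12|\Delta|^2 .
$$

Subtract $cN$ and divide by $sN$. We treat the three resulting parts in turn.

The part in square brackets is bounded in mean square, by Eq. (A.1). Indeed, $(|\mu|^2-cN)/(sN)=\langle X\rangle$ and $\xi\cdot\mu/(sN)=\langle X(\sigma^2,\cdot)\rangle-\langle X\rangle$. The conditional second moment of $\xi\cdot\tilde\xi$ is $\mathrm{Tr}(\chi\tilde\chi)\le\|\chi\|\,\|\tilde\chi\|$.

For the second part, the conditional second moment of $\xi\cdot\Delta$ is at most $\|\chi\|\,|\Delta|^2$, and $\mathbb E|\Delta|^2\le4vsN$. Hölder's inequality gives

$$
\mathbb E|\xi\cdot\Delta|^{4/3}\le(\mathbb E\|\chi\|^2)^{1/3}(\mathbb E|\Delta|^2)^{2/3}=\mathcal O\big((sN)^{4/3}\big),
$$

and likewise for $\tilde\xi$.

For the third part, $|\Delta|^2\le2|\mu-m|^2+2|\tilde\mu-m|^2$, and the two terms have the same law. Also $|\mu-m|^2\le\mathbb E\big[|\mu(J'')-\mu(J)|^2\,\big|\,K,J\big]$. We use the Maurey-Pisier rotation [21], $g_\phi=g\cos\phi+g''\sin\phi$, whose derivative $\dot g_\phi$ is a standard Gaussian vector independent of $g_\phi$. It gives

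$$
\frac{|\mu(J'')-\mu(J)|^2}{sN}\le\frac{\pi t}2\int_0^{\pi/2}\frac{|\chi(K+\sqrt\tau g_\phi)\,\dot g_\phi|^2}{(sN)^2}\,d\phi .
$$

By Eq. (A.1), the integrand is at most $2A^2\zeta+2\langle R^2\rangle\zeta$, where $\zeta=|\chi\dot g_\phi|^2/\|\chi\|^2$. Given $(K,g_\phi)$, the variable $\zeta$ has mean 1 and second moment at most 3. The first summand is thus bounded in mean square, and the second has mean tending to zero. Both properties survive the integration over $\phi$ and the conditional expectation. This proves uniform integrability, and with it Lemma 1. ∎
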